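# FROM LIMIT EQUILIBRIA TO UNIFORM EQUILIBRIA IN STOCHASTIC GAMES

Claude

*Autonomous unpublished manuscript*

Given a finite stochastic game with any number of players, and a profile that is an approximate equilibrium only in the limit, we construct a profile with almost the same payoff that is an approximate equilibrium of all sufficiently long finite games. Consequently, the uniform, lim-average and Banach-limit equilibrium payoffs coincide.

We also show that if all finite stochastic games have $\varepsilon$-equilibria for the lim inf of the average payoffs, then all of them have uniform equilibrium payoffs.

**1. Introduction.** Mertens and Neyman (1981) showed that in a finite zero-sum stochastic game each player has a single strategy that is nearly optimal in every sufficiently long game. The corresponding question for nonzero-sum games, whether a *uniform* equilibrium payoff always exists, is the central problem of the theory. The answer is positive for two players [Vieille (2000a, b)], for three-player absorbing games [Solan (1999)], and when a correlation device is added [Solan and Vieille (2002)]. Neyman (2026) records the general case as unresolved.

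Much of the literature works with weaker notions, in which the horizon is sent to infinity before deviations are compared. We ask whether these notions are really weaker. Suppose that against a profile $\sigma$ no deviation gains more than $\varepsilon$ in the limit. We look for a profile $\sigma_*$ such that

(i) in every long game, $\sigma_*$ yields almost the limit payoff of $\sigma$, and

(ii) no deviation gains much more than $\varepsilon$ in any game of length at least $n_0$, where $n_0$ does not depend on the deviation.

For games with one state this is part of the folk theorem [see Sorin (1992)], and for quitting games it is due to Solan and Vieille (2001). We prove that $\sigma_*$ exists in every finite stochastic game.

The profile $\sigma$ itself will not do, since its payoffs may oscillate and its threats may act arbitrarily late. We replace its tail, using an idea of Rosenberg, Solan and Vieille (2004). They showed that the frequencies of a long observed sequence can be reproduced by a process with a few homogeneous pieces, whose transitions obey prescribed constraints. Each piece is devoted to one set of states, and an irreducible admissible transition steers the process to that set. We take the observed sequence to be the equilibrium play. The constraint is that no player can raise his expected minmax value above a given level. The resulting process is simple enough to be monitored in finite time. We borrow the idea rather than the theorem, because our constraints are not convex and the steering transition has to be extracted from the play.

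Several other ingredients are known. The rule that decides whom to punish after the initial phase is due to Alon, Gunby, He, Shmaya and Solan (2024). Enforcement by statistical tests goes back to Vrieze and Thuijsman (1989). Communication through perturbed actions, and the replacement of solved states by absorbing ones, come from Vieille (2000a). Solan (2018) uses cycles of stationary profiles in a related way.

Our result bears directly on the existence problem. The recent preprint *Lim-average equilibrium in stochastic games* (2026) constructs lim-average equilibria. It points out that in discrete time these can fail to be uniform $\varepsilon$-equilibria. Theorem 1 closes this gap: every lim-average equilibrium payoff is a uniform equilibrium payoff. Thus, if that construction applies to all finite stochastic games, as we understand it does, then *every finite stochastic game has a uniform equilibrium payoff*. We have verified neither the proof nor the exact scope of that preprint, so this last conclusion is conditional. The theorems below are unconditional and use nothing from it.

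Section 2 treats equilibria defined through a linear limit. Section 3 treats the lim inf of the average payoffs.

**2. The basic problem.** We fix a finite set $I$ of $m$ players, a finite set $S$ of states, and finite action sets $A^i$, with $A=\prod_i A^i$. The transition function is $q:S\times A\to\Delta(S)$ and the payoff function is $r:S\times A\to[0,1]^I$. Both are extended multilinearly to $X=\prod_i\Delta(A^i)$. For $x\in X$ we write $x(a)=\prod_i x^i(a^i)$. Distances in $\mathbf R^I$ are taken in the sup norm.

2.1. *Presentation.* An initial state $s_1$ is given. At stage $n$ the players know the history $h_n=(s_1,a_1,\dots,s_n)$ and choose their actions independently. We denote by $H_n$ the set of these histories, and by $s(h)$ the last state of $h$. Strategies are behavior strategies. We set
$$r_t=r(s_t,a_t),\qquad \bar r_n=\frac1n\sum_{t\le n}r_t .$$
The law of the play that begins with $h$ and then follows the profile $\sigma$ is $\mathbf P_{h,\sigma}$. It is defined even if $h$ has probability zero. We omit $h$ when $h=(s_1)$.

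A *generalized limit* is a linear functional $L$ on bounded sequences that lies between $\liminf$ and $\limsup$. Banach limits are examples, and so are limits along an ultrafilter of horizons. We set
$$\gamma_L(h,\sigma)=L\big((\mathbf E_{h,\sigma}[\bar r_n])_n\big),$$
where $L$ acts coordinatewise.

DEFINITION 1. Let $u\in[0,1]^I$ and $\varepsilon>0$. Consider the following conditions on a profile $\sigma$. In each, $i$ ranges over all players and $\tau^i$ over all strategies of $i$.

(U) There is $n_0$ such that for all $n\ge n_0$, $i$ and $\tau^i$,
$$\mathbf E_{\tau^i,\sigma^{-i}}[\bar r^i_n]-\varepsilon\le u^i\le \mathbf E_\sigma[\bar r^i_n]+\varepsilon .$$

(A) $\mathbf E_{\tau^i,\sigma^{-i}}[\limsup_n\bar r^i_n]-\varepsilon\le u^i\le \mathbf E_\sigma[\liminf_n\bar r^i_n]+\varepsilon$.

(L) $\gamma^i_L(\tau^i,\sigma^{-i})-\varepsilon\le u^i\le\gamma^i_L(\sigma)+\varepsilon$.

The vector $u$ is a *uniform*, *lim-average* or *$L$-equilibrium payoff* if for every $\varepsilon>0$ some profile satisfies (U), (A) or (L), respectively. The sets of these payoffs are $E_U$, $E_A$ and $E_L$.

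THEOREM 1. *For every finite stochastic game, every initial state and every generalized limit $L$,*
$$E_U=E_A=E_L .$$
*Moreover, for every $u$ in this set and every $\varepsilon>0$, one profile satisfies both* (U) *and* (A).

REMARK 1. The three conditions differ for a given profile. In the repeated prisoner's dilemma, let the players cooperate, and let a first defection at stage $t$ be punished forever from stage $t^2+1$ on. This profile satisfies (A) for the cooperative payoff. It violates (U), since in the $n$-stage game a player can defect from stage $\lceil\sqrt n\rceil$ on without being punished. With one state it is enough to bring the punishment forward. In a stochastic game, deviations inside the support of a mixed action cannot be seen, and they may change the state irreversibly.

We derive Theorem 1 from a statement about a single profile.

DEFINITION 2. A profile $\rho$ *caps player $i$ at $z$* from a state $s$ if there is a constant $c$ such that, for every $\tau^i$ and every $n$,
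$$\mathbf E_{s,\tau^i,\rho^{-i}}\Big[\sum_{t\le n}r^i_t\Big]\le nz+c\qquad\text{and}\qquad \mathbf E_{s,\tau^i,\rho^{-i}}\Big[\limsup_n\bar r^i_n\Big]\le z .$$
A profile is *simple* if it cycles through at most $m+1$ stationary profiles, using each for a fixed number of consecutive stages.

THEOREM 2. *Let $\sigma$ be any profile. Set $u=\gamma_L(\sigma)$ and $b^i=\sup_{\tau^i}\gamma^i_L(\tau^i,\sigma^{-i})$. For every $\delta\in(0,1)$ there are $N\in\mathbf N$ and a profile $\sigma_*$ that coincides with $\sigma$ before stage $N$, such that:*

(C1) $\mathbf E_{\sigma_*}[\liminf_n\bar r^i_n]\ge u^i-\delta$ *for every $i$.*

(C2) *$\sigma_*$ caps every player $i$ at $b^i+\delta$ from $s_1$.*

(C3) *With $\mathbf P_{\sigma_*}$-probability at least $1-\delta$, from stage $N$ on the players forever follow a simple profile determined by $h_N$.*

PROOF OF THEOREM 1. Condition (U) implies (L), and so does (A), by Fatou's lemma. Conversely, let $\sigma$ satisfy (L) for $u$ and $\varepsilon$, and apply Theorem 2. By (C1) and (C2), $\sigma_*$ satisfies (A) with error $\varepsilon+\delta$. By (C1) and Fatou's lemma, $\mathbf E_{\sigma_*}[\bar r^i_n]\ge u^i-\varepsilon-2\delta$ for all large $n$. By (C2), every deviation of $i$ yields at most $u^i+\varepsilon+\delta+c/n$ in the $n$-stage game. Hence $\sigma_*$ satisfies (U) with error $\varepsilon+2\delta$. □

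The proof of Theorem 2 has three parts. Section 2.2 shows that the tail of almost every play can be reproduced by a few stationary pieces that obey the constraints. Section 2.3 shows how to deter deviations, both in this new tail and in the initial phase. Section 2.4 assembles $\sigma_*$.

2.2. *A structure theorem.* The constraints involve the minmax values. We rely on the following result of Mertens and Neyman (1981), in the multiplayer form given by Neyman (2003).

THEOREM 3. *For each player $i$ there is a function $v^i:S\to[0,1]$ such that, for every $\eta>0$:*

(M1) *Some profile of the players other than $i$ caps $i$ at $v^i(s)+\eta$ from every state $s$.*

(M2) *For every $s$ and every $\sigma^{-i}$ there is $\tau^i$ with $\mathbf E_{s,\tau^i,\sigma^{-i}}[\liminf_n\bar r^i_n]\ge v^i(s)-\eta$.*

To *punish $i$ with precision $\eta$* means to start the profile in (M1) from the current state. Set
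$$\psi^i(s,x)=\max_{a^i\in A^i}\sum_{s'\in S}q(s'\mid s,a^i,x^{-i})\,v^i(s').$$
This is the most that $i$ can expect from deviating at $(s,x)$ if he is punished at once. It is continuous in $x$.

Given a nonempty set $D\subseteq S$, a vector $w\in\mathbf R^I$ and a state $s\in D$, define the compact set
$$V(s)=\{x\in X:\ q(D\mid s,x)=1,\ \ \psi^i(s,x)\le w^i\text{ for every }i\}.$$

DEFINITION 3. Draw an edge from $s\in D$ to $s'\in D$ if $q(s'\mid s,x)>0$ for some $x\in V(s)$. The pair $(D,w)$ is *connected* if every $V(s)$ is nonempty and this graph is strongly connected.

Let $e_s$ be the unit vector of $s$ in $\mathbf R^S$, and set
$$\zeta(s,x)=\big(r(s,x),\ q(\cdot\mid s,x)-e_s\big).$$
Let $Z(D,w)$ be the convex hull of $\{\zeta(s,x):s\in D,\ x\in V(s)\}$, and set
$$G(D,w)=\{g\in\mathbf R^I:(g,0)\in Z(D,w)\}.$$
Both sets are convex and compact. The elements of $G(D,w)$ are the payoffs of admissible frequencies under which each state is entered as often as it is left.

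THEOREM 4. *Let $\sigma$ be any profile. Set $x_n=\sigma(h_n)$, and let $D_\infty$ be the set of states visited infinitely often. The following holds $\mathbf P_\sigma$-a.s. For every $w$ such that $w^i>\limsup_n\psi^i(s_n,x_n)$ for all $i$:*

(P1) *The pair $(D_\infty,w)$ is connected.*

(P2) *Every accumulation point of $(\bar r_n)$ belongs to $G(D_\infty,w)$.*

PROOF. By Lévy's conditional Borel–Cantelli lemma, almost surely, for all $s,s'\in S$ and $a\in A$,
$$s'\in D_\infty\iff\sum_n q(s'\mid s_n,x_n)=\infty, \tag{1}$$
$$(s_n,a_n)=(s,a)\text{ infinitely often}\iff\sum_{n:\,s_n=s}x_n(a)=\infty. \tag{2}$$
By the strong law for martingales with bounded increments, almost surely,
$$\frac1n\sum_{t\le n}\zeta(s_t,x_t)-\Big(\bar r_n,\frac{e_{s_{n+1}}-e_{s_1}}n\Big)\longrightarrow0. \tag{3}$$
Fix a play on which (1)–(3) hold. We may also assume that all its transitions have positive probability under $q$. Fix $w$ as in the statement, and write $D=D_\infty$.

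Let $(s,x)$ be an accumulation point of $(s_n,x_n)$. Then $s\in D$. By (1), $q(s'\mid s_n,x_n)\to0$ for every $s'\notin D$, so $q(D\mid s,x)=1$. By the choice of $w$,
$$\psi^i(s,x)<w^i\qquad\text{for every }i. \tag{4}$$
Thus $x\in V(s)$. In particular, $V(s)$ is nonempty for every $s\in D$.

It follows that the distance from $\zeta(s_n,x_n)$ to $Z(D,w)$ tends to zero. Since $Z(D,w)$ is convex, the same holds for the Cesàro means. Together with (3), this proves (P2).

We turn to (P1). The transitions $s\to s'$ that occur infinitely often form a strongly connected graph on $D$. So it suffices to show that each of them is an edge in the sense of Definition 3.

Choose $a$ such that the triple $(s,a,s')$ occurs infinitely often. Then $q(s'\mid s,a)>0$, and the sum in (2) diverges. Since $X$ is compact, there is $x\in X$ such that
$$\sum_{n:\,s_n=s,\ x_n\in O}x_n(a)=\infty\qquad\text{for every neighborhood }O\text{ of }x. \tag{5}$$
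In particular, $(s,x)$ is an accumulation point of $(s_n,x_n)$, so (4) holds. Let $y^i$ play $x^i$ with probability $1-\kappa$ and $a^i$ with probability $\kappa$. For small $\kappa>0$ we have $\psi^i(s,y)\le w^i$ for all $i$. Also $q(s'\mid s,y)>0$.

It remains to check that $q(D\mid s,y)=1$. Let $a'$ be in the support of $y$. For each $i$, either $a'^i=a^i$ or $x^i(a'^i)>0$. Hence there are $c>0$ and a neighborhood $O$ of $x$ such that $x'(a')\ge c\,x'(a)$ for every $x'\in O$. By (5), $\sum_{n:\,s_n=s}x_n(a')=\infty$. By (1), every state $s''$ with $q(s''\mid s,a')>0$ belongs to $D$. Thus $y\in V(s)$. □

COMMENT. The play may cross between parts of $D_\infty$ only through actions whose probabilities vanish. Such crossings are invisible in the limit frequencies. The perturbations $y$ recover them, and they take the role of the irreducible transition function that is assumed in Rosenberg, Solan and Vieille (2004).

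A *piece* for $(D,w)$ is a map $y$ with $y(s)\in V(s)$ for all $s\in D$, such that the induced Markov chain on $D$ has exactly one recurrent class. If $\nu$ is its invariant measure, the *gain* of the piece is $\sum_s\nu(s)r(s,y(s))$.

LEMMA 1. *If $(D,w)$ is connected, then every $g\in G(D,w)$ is a convex combination of the gains of at most $m+1$ pieces.*

PROOF. Write $(g,0)=\sum\mu(s,x)\zeta(s,x)$, where $\mu$ is a finitely supported probability on pairs with $s\in D$ and $x\in V(s)$. The second coordinate says that $\mu$ is *balanced*:
$$\sum_{s,x}\mu(s,x)q(s'\mid s,x)=\sum_x\mu(s',x)\qquad\text{for every }s'\in S.$$
Let $D'$ be the set of states charged by $\mu$. For each $s\in D'$, choose $y(s)$ with $\mu(s,y(s))>0$. By balance, $y$ induces a Markov chain on $D'$. Let $C$ be one of its recurrent classes, with invariant measure $\nu$.

The measure that gives weight $\nu(s)$ to $(s,y(s))$ is balanced, and its support lies in that of $\mu$. Subtract from $\mu$ the largest multiple of this measure that leaves a nonnegative remainder. The remainder is balanced and has a smaller support. By induction, $g$ is a convex combination of vectors of the form $\sum_{s\in C}\nu(s)r(s,y(s))$.

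Each such vector is the gain of a piece. Indeed, keep $y$ on $C$. At each $s\in D\setminus C$, choose an element of $V(s)$ that leads with positive probability to a state closer to $C$ in the graph of Definition 3. Then $C$ is the only recurrent class. Carathéodory's theorem reduces the number of pieces to $m+1$. □

2.3. *On punishments.* We first deal with deviations from a simple profile, and then with deviations in a finite initial phase.

2.3.1. *Monitoring a simple profile.*

PROPOSITION 1. *Let $(D,w)$ be connected, let $g\in G(D,w)$, and let $\eta\in(0,1)$. There is a profile $\rho$ such that, from every $s\in D$:*

(i) *With probability at least $1-\eta$, the players forever follow a fixed simple profile.*

(ii) $\mathbf E_{s,\rho}[\liminf_n\bar r^i_n]\ge g^i-2\eta$ *for every $i$.*

(iii) *$\rho$ caps every player $i$ at $\max\{g^i,w^i\}+3\eta$.*

PROOF. By Lemma 1, $g=\sum_{k=1}^p\alpha_kg_k$, where $g_k$ is the gain of a piece $y_k$ and $p\le m+1$. The chain induced by $y_k$ has one recurrent class. Therefore there is $f_k:D\to\mathbf R^I$ that solves the Poisson equation
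$$r(s,y_k(s))+\sum_{s'}q(s'\mid s,y_k(s))f_k(s')=g_k+f_k(s),\qquad s\in D. \tag{6}$$
Extend $f_k$ by zero outside $D$, and let $F$ bound all the numbers $|f^i_k(s)|$. Choose nonnegative integers $T_1,\dots,T_p$, with sum $T$, such that
$$\Big\|\sum_k\frac{T_k}Tg_k-g\Big\|+\frac{2pF}T\le\eta. \tag{7}$$
The simple profile uses $y_1$ for $T_1$ stages, then $y_2$ for $T_2$ stages, and so on, with period $T$. Let $k(t)$ be the index in use at stage $t$, and set $x_t=y_{k(t)}(s_t)$.

*The tests.* The *score* of player $j$ at stage $t$ is
$$d^j_t=r^j(s_t,a^j_t,x_t^{-j})+\sum_{s'}q(s'\mid s_t,a^j_t,x^{-j}_t)f^j_{k(t)}(s')-f^j_{k(t)}(s_t)-g^j_{k(t)} .$$
It depends only on $t$, $s_t$ and $a^j_t$, and $|d^j_t|\le1+2F$. By (6), it has conditional mean zero when $a^j_t$ is drawn from $x^j_t$.

By Azuma's inequality and a union bound, there is $c_0>0$ with the following property. A martingale that starts at $0$ and has increments bounded by $1+2F$ exceeds $\eta t+c_0$ at some time $t$ with probability at most $\eta/m$.

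Player $j$ is *flagged* at stage $t$ if $a^j_t$ is outside the support of $x^j_t$, or if $\sum_{l\le t}d^j_l>\eta t+c_0$. Let $\theta\le\infty$ be the first stage at which some player is flagged. Under $\rho$, the players follow the simple profile up to and including stage $\theta$. From stage $\theta+1$ on, they punish with precision $\eta$ the player of lowest index among those flagged at $\theta$.

Before stage $\theta$ all actions lie in the prescribed supports. Hence $s_t\in D$ for $t\le\theta$, and the construction is well defined. A player who follows $\rho$ is flagged with probability at most $\eta/m$, whatever the others do. This proves (i).

*An identity for the payoffs.* Let player $i$ use any strategy while the others follow $\rho$. Set
$$M_n=\sum_{t\le n\wedge\theta}\Big(r^i_t+f^i_{k(t)}(s_{t+1})-f^i_{k(t)}(s_t)-g^i_{k(t)}-d^i_t\Big).$$
By the definition of $d^i_t$, this is a martingale with bounded increments. Thus $\mathbf E[M_n]=0$, and $M_n/n\to0$ almost surely.

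The terms in $f$ telescope within each block in which one piece is used. At most $p(l/T+1)$ blocks meet the first $l$ stages. Hence, by (7), for every finite $l\le\theta$,
$$\Big|\sum_{t\le l}r^i_t-lg^i-\sum_{t\le l}d^i_t-M_l\Big|\le\eta l+T+2pF. \tag{8}$$

If $i$ also follows $\rho$, his cumulated score, stopped at $\theta$, is a martingale with bounded increments. Then (8) gives $\liminf_n\bar r^i_n\ge g^i-\eta$ almost surely on $\{\theta=\infty\}$. This event has probability at least $1-\eta$, and (ii) follows.

*Deviations.* Set $W=\max\{g^i,w^i\}$. Below, $c_1$ and $c_2$ do not depend on $n$ or on the strategy of $i$. For $l\le\theta$ we have $\sum_{t\le l}d^i_t\le\eta l+c_0+1+2F$. By (8),
$$\mathbf E\Big[\sum_{t\le n\wedge\theta}r^i_t\Big]\le(W+2\eta)\,\mathbf E[n\wedge\theta]+c_1, \tag{9}$$
and $\limsup_n\bar r^i_n\le W+2\eta$ almost surely on $\{\theta=\infty\}$.

Let $\phi_t$ be the indicator of the event that $t\le\theta$ and $i$ is flagged at $t$. Then $\phi_t\le\mathbb 1_{\theta=t}$. Moreover, $\phi_t$ is a function of $(h_t,a^i_t)$ alone. Since $x_t\in V(s_t)$,
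$$\mathbf E[\phi_t\,v^i(s_{t+1})]\le w^i\,\mathbf E[\phi_t]\le W\,\mathbf P(\theta=t). \tag{10}$$
The probability that a player other than $i$ is flagged is at most $\eta$. Outside this event, $\theta=t$ implies that $\phi_t=1$ and that $i$ is punished. By (M1) and (10),
$$\begin{aligned}\mathbf E\Big[\sum_{\theta<t\le n}r^i_t\Big]&\le\sum_{t<n}(n-t)\,\mathbf E\big[\phi_t\,(v^i(s_{t+1})+\eta)\big]+\eta n+c_2\\&\le(W+\eta)\,\mathbf E[(n-\theta)^+]+\eta n+c_2 .\end{aligned}$$
Adding (9), we see that the expected total payoff of $i$ is at most $(W+3\eta)n+c_1+c_2$. In the same way,
$$\mathbf E\big[\mathbb 1_{\theta<\infty}\limsup_n\bar r^i_n\big]\le(W+\eta)\,\mathbf P(\theta<\infty)+\eta ,$$
so that $\mathbf E[\limsup_n\bar r^i_n]\le W+3\eta$. This proves (iii). □

2.3.2. *The initial phase.* The next lemma is a finite-horizon form of the theorem of Alon, Gunby, He, Shmaya and Solan (2024). We reproduce their argument to show that chance moves cause no difficulty.

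LEMMA 2. *Let $R\subseteq H_N$ satisfy $\mathbf P_\sigma(h_N\in R)\le\beta$. There is a map $B:R\to I$ such that, for every $i$ and every $\tau^i$,*
$$\mathbf P_{\tau^i,\sigma^{-i}}\big(h_N\in R,\ B(h_N)\ne i\big)\le2m^2\sqrt\beta .$$

PROOF. Let $\mathcal M_i$ be the set of laws of $h_N$ under $(\tau^i,\sigma^{-i})$, as $\tau^i$ varies. By Kuhn's theorem it is a polytope. Consider the zero-sum game in which the minimizer chooses $\chi:R\to\Delta(I)$, the maximizer chooses $(\mu_i)_i\in\prod_i\mathcal M_i$, and the payoff is
$$\sum_i\sum_{h\in R}\mu_i(h)\big(1-\chi_i(h)\big). \tag{11}$$

Fix $(\mu_i)$, induced by strategies $(\tau^i)$. The probability of a history is a product of one factor for each player and one for chance. Therefore, for $i\neq j$,
$$\mu_i(h)\,\mu_j(h)=\mathbf P_\sigma(h)\,\mathbf P_{\tau^i,\tau^j,\sigma^{-\{i,j\}}}(h).$$
By the Cauchy–Schwarz inequality,
$$\sum_{h\in R}\min\{\mu_i(h),\mu_j(h)\}\le\sum_{h\in R}\sqrt{\mu_i(h)\mu_j(h)}\le\sqrt\beta .$$
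If $\chi(h)$ selects a player $j$ who maximizes $\mu_j(h)$, then (11) is at most $m^2\sqrt\beta$.

By the minimax theorem, a single $\chi$ keeps (11) at most $m^2\sqrt\beta$ against all $(\mu_i)$. Let $B(h)$ be a player $j$ who maximizes $\chi_j(h)$. If $B(h)\ne i$, then $1-\chi_i(h)\ge1/2$. Since all terms in (11) are nonnegative, the lemma follows. □

DEFINITION 4. A *bound* for $\sigma$ is a family of functions $b^i$ from histories to $[0,1]$ such that, for every $i$ and every $h$, with $s=s(h)$:

(B1) $b^i(h)\ge v^i(s)$.

(B2) For every $a^i\in A^i$,
$$b^i(h)\ge\sum_{a^{-i},s'}\sigma^{-i}(h)(a^{-i})\,q(s'\mid s,a^i,a^{-i})\,b^i\big(h,(a^i,a^{-i}),s'\big).$$

By (B2), $b^i(h_n)$ is a supermartingale under $(\tau^i,\sigma^{-i})$ for every $\tau^i$. In particular, it converges $\mathbf P_\sigma$-a.s. to a limit $b^i_\infty$. By (B1) and (B2), $\psi^i(s(h),\sigma(h))\le b^i(h)$. Therefore
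$$\limsup_n\psi^i(s_n,\sigma(h_n))\le b^i_\infty\qquad\mathbf P_\sigma\text{-a.s.} \tag{12}$$

PROPOSITION 2. *Let $b$ be a bound for $\sigma$, let $R\subseteq H_N$ satisfy $\mathbf P_\sigma(h_N\in R)\le\beta$, and let $\kappa>0$. For each $h\in H_N\setminus R$, let $\rho_h$ be a profile that caps every player $i$ at $b^i(h)+\kappa$ from $s(h)$. There is a profile $\sigma_*$ that follows $\sigma$ before stage $N$, starts $\rho_{h_N}$ at stage $N$ whenever $h_N\notin R$, and caps every player $i$ at*
$$b^i(s_1)+\kappa+2m^2\sqrt\beta .$$

PROOF. If $h_N\in R$, let $\sigma_*$ punish $B(h_N)$ with precision $\kappa$. Fix $i$. Set $z(h)=1$ if $h\in R$ and $B(h)\ne i$, and set $z(h)=b^i(h)+\kappa$ otherwise. By assumption and by (B1), the continuation of $\sigma_*$ after any $h\in H_N$ caps $i$ at $z(h)$.

Since $H_N$ is finite, there is $c$ such that, under any deviation $\tau^i$,
$$\mathbf E\Big[\sum_{t\le n}r^i_t\Big]\le n\,\mathbf E[z(h_N)]+N+c,\qquad\mathbf E\big[\limsup_n\bar r^i_n\big]\le\mathbf E[z(h_N)].$$
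The law of $h_N$ is that induced by $(\tau^i,\sigma^{-i})$. By the supermartingale property and Lemma 2, $\mathbf E[z(h_N)]\le b^i(s_1)+\kappa+2m^2\sqrt\beta$. □

2.4. *Proof of Theorem* 2. Set $\eta=\delta/5$ and $\beta=(\eta/2m^2)^2$. For every history $h$, define
$$u(h)=\gamma_L(h,\sigma),\qquad b^i(h)=\sup_{\tau^i}\gamma^i_L(h,\tau^i,\sigma^{-i}).$$
Then $u(s_1)=u$, $b^i(s_1)=b^i$ and $u^i(h)\le b^i(h)$. Since $L$ is linear, $\mathbf E_\sigma[u(h_N)]=u$ for every $N$.

The family $b$ is a bound for $\sigma$. Property (B1) follows from (M2) and Fatou's lemma. To obtain (B2), let $i$ play $a^i$ at $h$, and then a nearly optimal strategy after each of the finitely many successors of $h$. The linearity of $L$ gives the inequality.

2.4.1. *Settled histories.* For a history $h$ of positive probability, let $D(h)$ be a most likely value of $D_\infty$ given $h$. By Lévy's zero–one law, almost surely $D(h_N)=D_\infty$ for all large $N$. Hence the probability of the event
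$$\Omega_N=\big\{D_\infty=D(h_N),\ \ s_N\in D_\infty,\ \ b^i_\infty<b^i(h_N)+\eta\text{ for all }i\big\}$$
tends to $1$. Fix $N$ with $\mathbf P_\sigma(\Omega_N)\ge1-\eta\beta$.

Call $h\in H_N$ *settled* if $\mathbf P_\sigma(h)>0$ and $\mathbf P_\sigma(\Omega_N\mid h)\ge1-\eta$. Let $R$ consist of the other histories in $H_N$. By Markov's inequality, $\mathbf P_\sigma(h_N\in R)\le\beta$.

Let $h$ be settled. Set $w^i(h)=b^i(h)+\eta$ and $G=G(D(h),w(h))$. By (12), Theorem 4 applies with $w=w(h)$ to almost every play in $\Omega_N$ that begins with $h$. Therefore $(D(h),w(h))$ is connected, $s(h)\in D(h)$, and $G$ is nonempty. Moreover, $\operatorname{dist}(\bar r_n,G)\to0$ with $\mathbf P_{h,\sigma}$-probability at least $1-\eta$.

The distance to $G$ is convex and is at most $1$ on $[0,1]^I$. Hence
$$\limsup_n\operatorname{dist}\big(\mathbf E_{h,\sigma}[\bar r_n],G\big)\le\eta .$$
By the separation theorem, the generalized limit of a bounded sequence of vectors lies in the closed convex hull of its accumulation points. So there is $g(h)\in G$ with
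$$\|g(h)-u(h)\|\le\eta. \tag{13}$$

2.4.2. *The new profile.* For settled $h$, let $\rho_h$ be given by Proposition 1 for $D(h)$, $w(h)$, $g(h)$ and $\eta$. By (13),
$$\max\{g^i(h),w^i(h)\}\le b^i(h)+\eta .$$
Thus $\rho_h$ caps every player $i$ at $b^i(h)+4\eta$. Let $\sigma_*$ be given by Proposition 2 with $\kappa=4\eta$. It caps $i$ at $b^i+5\eta$, which is (C2).

By Proposition 1(ii) and (13),
$$\mathbf E_{\sigma_*}\big[\liminf_n\bar r^i_n\big]\ge\sum_{h\notin R}\mathbf P_\sigma(h)\big(u^i(h)-3\eta\big)\ge u^i-\beta-3\eta ,$$
which gives (C1). Finally, by Proposition 1(i), the event in (C3) has probability at least $1-\beta-\eta$. □

**3. The lim inf problem.**

3.1. *Presentation and discussion.* A common way of defining the undiscounted game is to give player $i$ the payoff $\ell^i=\liminf_n\bar r^i_n$.

DEFINITION 5. A profile $\sigma$ is a *lim inf $\varepsilon$-equilibrium* if $\mathbf E_{\tau^i,\sigma^{-i}}[\ell^i]\le\mathbf E_\sigma[\ell^i]+\varepsilon$ for every $i$ and every $\tau^i$.

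This evaluation is not linear, and Theorem 1 does not extend to it.

EXAMPLE (Oscillating payoffs). There are three players and one state. At each stage every player votes for one of the three. A player with at least two votes wins, and player 1 wins if the votes all differ. The winner receives $1$ and the others receive $0$. Let all players vote for 1, then for 2, then for 3, and so on, in blocks of rapidly growing length and regardless of the history. No unilateral deviation changes the payoffs, so this is an exact equilibrium. Its lim inf payoff is $(0,0,0)$. Yet the coordinates of every uniform equilibrium payoff sum to $1$.

Existence can nevertheless be transferred. A state is *absorbing* if it is never left and its payoff vector does not depend on the actions. A *reduction* of a game $\Gamma$ is obtained by making some states, possibly none, absorbing, with arbitrary payoffs in $[0,1]^I$.

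THEOREM 5. *Assume that every reduction of $\Gamma$ has a lim inf $\varepsilon$-equilibrium, for every initial state and every $\varepsilon>0$. Then $\Gamma$ has a uniform equilibrium payoff at every initial state.*

A profile that satisfies (A) is a lim inf $2\varepsilon$-equilibrium. Hence Theorems 1 and 5 identify four versions of the existence problem.

COROLLARY 1. *Fix $m$ and a generalized limit $L$. If one of the following holds for all finite $m$-player stochastic games, then so do the others:*

(a) *There is a lim inf $\varepsilon$-equilibrium for every $\varepsilon>0$.*

(b) *There is an $L$-equilibrium payoff.*

(c) *There is a lim-average equilibrium payoff.*

(d) *There is a uniform equilibrium payoff.*

3.2. *Proof of Theorem* 5. The idea is as follows. If a lim inf equilibrium is absorbed with high probability, its payoffs hardly oscillate. If it is not, then replacing one of its nonabsorbed tails by a simple profile solves the game from some other state. In both cases one more state can be made absorbing.

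LEMMA 3. *Assume that from some nonabsorbing state $s_1$ there is a lim inf $\varepsilon$-equilibrium for every $\varepsilon>0$. Then $E_A$ is nonempty at some nonabsorbing state.*

PROOF. Let $\varepsilon\in(0,1)$, and let $\sigma$ be a lim inf $\varepsilon$-equilibrium from $s_1$. Set
$$u(h)=\mathbf E_{h,\sigma}[\ell],\qquad b^i(h)=\sup_{\tau^i}\mathbf E_{h,\tau^i,\sigma^{-i}}[\ell^i].$$
As in Section 2.4, $b$ is a bound for $\sigma$. We have $b^i(h_n)\ge u^i(h_n)$, and $u(h_n)\to\ell$ almost surely. Thus $b^i_\infty\ge\ell^i$ almost surely. Moreover,
$$\mathbf E_\sigma[b^i_\infty-\ell^i]\le b^i(s_1)-u^i(s_1)\le\varepsilon .$$
By Markov's inequality, with probability at least $1-m\sqrt\varepsilon$,
$$b^i_\infty\le\ell^i+\sqrt\varepsilon\qquad\text{for every }i. \tag{14}$$
Let $\pi$ be the probability that no absorbing state is ever reached.

CASE 1. $\pi>m\sqrt\varepsilon$.

There is a play that is never absorbed and on which (12), (14) and the conclusion of Theorem 4 all hold. For this play, set $w^i=\ell^i+2\sqrt\varepsilon$, and let $g$ be an accumulation point of $(\bar r_n)$. Then $(D_\infty,w)$ is connected and $g\in G(D_\infty,w)$.

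Since $g^i\ge\ell^i$, we have $\max\{g^i,w^i\}\le g^i+2\sqrt\varepsilon$. Apply Proposition 1 with $\eta=\sqrt\varepsilon$. From any state of $D_\infty$, the resulting profile satisfies (A) for $g$ with error $5\sqrt\varepsilon$. The states of $D_\infty$ are nonabsorbing.

CASE 2. $\pi\le m\sqrt\varepsilon$.

Set $\beta=2m\sqrt\varepsilon$. Choose $N$ such that the set $R$ of histories in $H_N$ that end in a nonabsorbing state has probability at most $\beta$. If $h\notin R$, then $b^i(h)$ is the absorbing payoff of $i$, so every profile caps $i$ at $b^i(h)$ from $s(h)$.

Proposition 2, with $\kappa=\varepsilon$, gives a profile $\sigma_*$ that caps every player $i$ at $u^i(s_1)+2\varepsilon+2m^2\sqrt\beta$. Also $\mathbf E_{\sigma_*}[\ell^i]\ge u^i(s_1)-\beta$. Thus, from $s_1$, the profile $\sigma_*$ satisfies (A) for $u(s_1)$ with an error that vanishes with $\varepsilon$.

In both cases we have found a nonabsorbing state and a vector in $[0,1]^I$ for which (A) can be satisfied with an error that vanishes with $\varepsilon$. Along a sequence $\varepsilon\to0$, the state is constant and the vectors converge. The limit belongs to $E_A$ at that state. □

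PROOF OF THEOREM 5. By Theorem 1, it suffices to show that $E_A$ is nonempty at every state. We argue by induction on the number of nonabsorbing states. If there are none, the claim is clear.

Otherwise, Lemma 3 provides a nonabsorbing state $s^*$ and a lim-average equilibrium payoff $u^*$ at $s^*$. Let $\Gamma'$ be the reduction of $\Gamma$ in which $s^*$ is absorbing with payoff $u^*$. Every reduction of $\Gamma'$ is a reduction of $\Gamma$. By the induction hypothesis, $\Gamma'$ has a lim-average equilibrium payoff $u$ at any given initial state.

Fix $\varepsilon>0$. Let $\sigma'$ satisfy (A) for $u$ in $\Gamma'$, and let $\rho$ satisfy (A) for $u^*$ in $\Gamma$ from $s^*$, both with error $\varepsilon$. In $\Gamma$, follow $\sigma'$ until $s^*$ is reached, and then start $\rho$.

The two games coincide until $s^*$ is reached. From there, player $i$ receives $u^{*i}$ in $\Gamma'$. In $\Gamma$, his conditional expected lim sup is at most $u^{*i}+\varepsilon$ under any deviation, and his conditional expected lim inf is at least $u^{*i}-\varepsilon$ if nobody deviates. The combined profile therefore satisfies (A) for $u$ in $\Gamma$ with error $2\varepsilon$. Hence $u\in E_A$. □
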